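\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Ndb}{\mathbb N}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Weak compactness and Volterra matrices]{Weak compactness and the spectrum in operator algebras: A short proof using Volterra matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Read proved that a semisimple modular annihilator operator algebra with a contractive approximate identity can fail to be weakly compact or nc-discrete. We give a short proof, using a direct sum of discrete Volterra operators with perturbed diagonals. The resulting algebra is commutative, and the same argument gives their later theorem on a singly generated `large operator algebra in $c_0$'.
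\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed algebra of bounded operators on a Hilbert space, and {\em cai} stands for contractive approximate identity. This note concerns two senses in which such an algebra $A$ may be small. It is {\em weakly compact} if each of the maps $M_{a,a} : x \mapsto axa$, for $a \in A$, is weakly compact on $A$. The other sense is spectral: among semisimple Banach algebras, the {\em modular annihilator algebras} are exactly those in which the spectrum of each element can accumulate only at $0$ \cite[Theorem 8.6.4]{Pal}.

Almus, Blecher and Read \cite{ABR} asked whether a semisimple modular annihilator operator algebra with a cai must be weakly compact, or at least nc-discrete (a term defined before Theorem \ref{main}). Blecher and Read \cite{BR} showed that {\em there is such an algebra which is not weakly compact, not separable, and not nc-discrete}. They renorm the matrix algebras by similarities, build a cai from averages of shifts, and find the spectra by estimating the powers and resolvents of triangular truncations. In \cite{BRc} they obtained a commutative, singly generated example by a much longer construction.

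We prove the first result in Section 2, with a commutative algebra, and deduce the second in Section 3. The idea is that the Volterra operator is both accretive and quasinilpotent. Its $n \times n$ discretization becomes diagonalizable if the diagonal entries are moved slightly apart. Let $T$ be the direct sum of these matrices. Accretivity gives a cai, diagonalizability of the blocks gives semisimplicity, and quasinilpotence survives modulo compact operators, which controls the spectra. No renorming or triangular truncation is needed. For completeness, Section 4 checks the easier example in \cite{BR} which goes in the other direction.

Several ingredients are borrowed. From \cite{BR} we take the setting of a product of matrix algebras, the use of a map $z \mapsto zT^3$ on $\ell^\infty$ to rule out weak compactness, and the choice of an open projection which is not closed. The Volterra algebra appears as an example in \cite{BRI}, and it is shown in \cite[Section 3]{BRII} that an accretive operator generates an algebra with a cai. The argument for Lemma \ref{spec} is an easy case of Ruston's theory of Riesz operators \cite{Rus}. What we need of these ideas is proved below.

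\section{A commutative modular annihilator operator algebra which is not weakly compact}

Let $M = \oplus_n^\infty M_n$ be the $C^*$-algebra of bounded sequences $a = (a_n)$ with $a_n \in M_n$, and identify its center with $\ell^\infty$. Let $K$ be the closed ideal of sequences with $\|a_n\| \to 0$. The quotient map $\pi : M \to M/K$ satisfies $\|\pi(a)\| = \limsup_n \|a_n\|$.

Let $W_n \in M_n$ have entries $\frac1n$ strictly below the diagonal, and $0$ elsewhere. Choose diagonal matrices $D_n \in M_n$ with diagonal entries in $[\frac1n, \frac2n]$, never using the same number twice, in one block or in different blocks. Put
$$T_n = W_n + D_n, \qquad T = (T_n).$$
Then $\|T_n\| \leq 3$, so $T \in M$. Our example is the commutative operator algebra
$$A = \overline{\rm span} \, \{ z T^j : z \in \ell^\infty, \ j \geq 1 \} \subset M .$$

\begin{lemma} \label{est}
We have $T + T^* \geq 0$, the element $\pi(T)$ is quasinilpotent, and $\|T_n^3\| \geq \frac{1}{24}$ for all $n$.
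\end{lemma}

\begin{proof}
Let $\eta \in \Cdb^n$ be the unit vector with all entries $n^{-1/2}$. Then
$$T_n + T_n^* = \eta \eta^* + (2 D_n - \tfrac1n I_n) \geq 0 .$$

The $(i,j)$ entry of $W_n^k$ is $n^{-k}$ times the number of chains $i > i_1 > \cdots > i_{k-1} > j$. It is therefore at most $n^{-k} \binom{n}{k-1} \leq \frac{1}{n (k-1)!}$. The norm of an $n \times n$ matrix is at most $n$ times the largest modulus of an entry, so $\|W_n^k\| \leq \frac{1}{(k-1)!}$. As $(D_n) \in K$, we get $\|\pi(T)^k\| \leq \frac{1}{(k-1)!}$, and $\pi(T)$ is quasinilpotent.

Finally, the entries of $T_n$ are at least $\frac1n$ on and below the diagonal, and $0$ above it. Hence
$$\langle T_n^3 \eta, \eta \rangle \geq n^{-4} \, \big| \{ (i_0,i_1,i_2,i_3) : n \geq i_0 \geq i_1 \geq i_2 \geq i_3 \geq 1 \} \big| \geq \frac{1}{4!},$$
because each of the $n^4$ quadruples is a rearrangement of a nonincreasing one.
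\end{proof}

\begin{lemma} \label{spec}
The spectrum of any $a \in A$ has no nonzero limit point, and is the same in every closed subalgebra of $M$ containing $a$ and $1$.
\end{lemma}

\begin{proof}
The commutative Banach algebra $\overline{\pi(A)}$ is generated by the elements $\pi(zT)$, which are quasinilpotent since $z$ is central. So it has no characters, and $\pi(a)$ is quasinilpotent.

Given $\epsilon > 0$, choose $k$ with $\|\pi(a)^k\| < \epsilon^k$, and then $m$ with $\|a_n^k\| \leq \epsilon^k$ for all $n > m$. Thus $a$ is the direct sum of a finite matrix and of $(a_n)_{n > m}$, whose spectral radius is at most $\epsilon$. So only finitely many points of $\Sp_M(a)$ have modulus greater than $\epsilon$. In particular $\Sp_M(a)$ has connected complement, and hence does not change on passing to a closed unital subalgebra.
\end{proof}

\begin{lemma} \label{cai}
The algebra $A$ is semisimple, and the elements $u_k = kT(1 + kT)^{-1}$, for $k \in \Ndb$, form a cai for $A$.
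\end{lemma}

\begin{proof}
The matrix $T_n$ is triangular with distinct diagonal entries, so it is diagonalizable. If $a \in A$ then $a_n$ is a polynomial in $T_n$, and is diagonalizable too. Hence if $a \neq 0$, some $a_n$ has a nonzero eigenvalue. Thus $A$ has no nonzero quasinilpotent elements, and is semisimple.

Since $T_n + T_n^* \geq 0$, we have
$$\|(I_n + kT_n) \xi\|^2 \geq \|\xi\|^2 + \|kT_n \xi\|^2 , \qquad \xi \in \Cdb^n .$$
So $1 + kT$ is invertible in $M$ and $\|u_k\| \leq 1$. By Lemma \ref{spec} the inverse is a limit of polynomials in $T$, so $u_k$ lies in the closed algebra generated by $T$, and hence in $A$. Now $T - u_k T = \frac1k u_k \to 0$. Thus $u_k a \to a$ for $a = zT^j$, and by density for all $a \in A$.
\end{proof}

We regard $A^{**}$ as a weak* closed subalgebra of the von Neumann algebra $M^{**}$. It has an identity $1_{A^{**}}$, because $A$ has a cai. A projection $p \in A^{**}$ is {\em open} if it is the weak* limit of a net of elements $x \in A$ with $px = x$, and {\em closed} if $1_{A^{**}} - p$ is open \cite{BHN}. The algebra is {\em nc-discrete} if each open projection is closed \cite{ABS, ABR}.

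\begin{theorem} \label{main}
$A$ is a commutative semisimple operator algebra with a cai, and is a modular annihilator algebra. It is not weakly compact, not separable, and not nc-discrete.
\end{theorem}

\begin{proof}
The first sentence follows from Lemmas \ref{spec} and \ref{cai}. By Lemma \ref{est},
$$\|M_{T,T}(zT)\| = \|zT^3\| = \sup_n \, |z_n| \, \|T_n^3\| \geq \tfrac{1}{24} \|z\| , \qquad z \in \ell^\infty .$$
So the bounded map $z \mapsto zT$, followed by $M_{T,T}$, is an isomorphic embedding of $\ell^\infty$ in $A$. As $\ell^\infty$ is neither reflexive nor separable, $M_{T,T}$ is not weakly compact and $A$ is not separable.

Let $q_m \in \ell^\infty$ be the projection onto the first $m$ blocks. Each $T_n$ is invertible, so by the Cayley--Hamilton theorem $q_m$ is a polynomial in $q_m T$ without constant term. Thus $q_m \in A$, and $(q_m)$ increases weak* to an open projection $p \in A^{**}$. If $x \in A$ and $px = 0$, then $q_m x = q_m p x = 0$ for all $m$, so $x = 0$. Hence $p$ can be closed only if $p = 1_{A^{**}}$. In that case $q_m T \to T$ weakly. Since $K$ is weakly closed this gives $T \in K$, contradicting $\|T_n^3\| \geq \frac{1}{24}$. So $A$ is not nc-discrete.
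\end{proof}

{\bf Remark.} Passing to a quotient also shortens the hardest step for the particular algebra of \cite{BR}, namely Lemmas 2.6--2.8 and Corollary 2.9 there. In this remark only, we use the notation $N, A_0, c_n, d_n, L_n, u_k$ of that paper. If $x \in N$ has norm at most $1$, then the $(i,j)$ entry of $x_n$ has modulus at most $c_n^{j-i}$. So for large $n$, the matrix $x_n$ is within $1/(c_n - 1)$ of an upper triangular matrix $y_n$. Also $u_{n,k}$ is then an average of powers $L_n^j$ with $j \geq n/k$, whence $(u_{n,k} y_n)^k = 0$ and $\|d_n u_{n,k} d_n^{-1}\| \leq 1/c_n$. Therefore $(u_k x)^k \in A_0$ for all $x \in N$, and the image of $u_k$ lies in the radical of $N/A_0$. The radical is a closed ideal, so each element $a = \lim_k u_k a$ of their algebra is quasinilpotent modulo $A_0$. The second paragraph of the proof of Lemma \ref{spec} now applies.

\section{A singly generated example}

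Let $B$ be the closed algebra generated by $T$. By the proof of Lemma \ref{spec}, each nonzero point of $\Sp(T)$ is an eigenvalue of some block. So $\Sp(T)$ consists of $0$ and the null sequence formed by the diagonal entries of the $D_n$. For each such entry $\lambda$ let $e_\lambda$ be the corresponding spectral idempotent of $T$, and let $B_0$ be the closed span of these idempotents.

\begin{corollary} \label{single}
$B$ is a semisimple modular annihilator operator algebra with a cai, and is neither weakly compact nor nc-discrete. Moreover $B_0$ is a proper ideal of $B$, and has a cai.
\end{corollary}

\begin{proof}
Lemmas \ref{spec} and \ref{cai} apply to $B$, since we saw that $u_k \in B$. Each $\lambda$ is a simple eigenvalue of exactly one $T_n$. Hence $e_\lambda$ is a rank one idempotent in that block, and $e_\lambda = \lambda^{-1} T e_\lambda \in B$. Thus $B_0$ is an ideal of $B$ contained in $K$, whereas $T \notin K$. The $e_\lambda$ from the first $m$ blocks add up to $q_m$, so $(q_m)$ is a cai for $B_0$. In particular $q_m \in B$, and $zT \in B$ for all $z \in c_0$. The proof of Theorem \ref{main}, with $c_0$ in place of $\ell^\infty$, shows that $M_{T,T}$ is not weakly compact on $B$, and that $B$ is not nc-discrete.
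\end{proof}

Multiplication by $T$ is not weakly compact on $B$ either, since its square is $M_{T,T}$. In the representation on $\oplus_n \Cdb^n$, each $b \in B$ is the strong limit of the elements $q_m b \in B_0$. In the representation $b \mapsto b \oplus \pi(b)$, with $M/K$ represented faithfully, $T$ is not in the strong closure of $B_0$, because $\pi(B_0) = (0)$ and $\pi(T) \neq 0$. Together with Corollary \ref{single}, these observations give all the assertions of \cite[Theorem 1.1]{BRc}.

\section{An example in the other direction}

It is pointed out in \cite[Section 3]{BR} that a well known weighted shift algebra is unital, commutative, semisimple and weakly compact, although its spectrum is a disk. Here is a direct verification, for which we claim no novelty.

Let $H$ be the Hilbert space of power series $f(w) = \sum_{n \geq 0} \alpha_n w^n$ with
$$\|f\|^2 = \sum_{n \geq 0} (1 + n^2) |\alpha_n|^2 = \|f\|_{H^2}^2 + \|f'\|_{H^2}^2 < \infty .$$
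By the Cauchy--Schwarz inequality these series converge uniformly on the closed unit disk, and $\|f\|_\infty \leq C \|f\|$ for a constant $C$. The product rule gives $\|fg\| \leq 3C \|f\| \|g\|$. So multiplication by $f$ has norm between $\|f\|$ and $3C\|f\|$ on $H$, and these multiplications form a unital commutative operator algebra isomorphic to $H$. It is reflexive, hence weakly compact. Evaluations at the points of the closed disk are characters which separate its elements, so it is semisimple, and $\Sp(w)$ contains that disk. Since $\|w^n\|^{1/n} \to 1$, in fact $\Sp(w)$ equals the closed disk. Polynomials are dense, so the character space is also this disk, which is neither countable nor scattered.

\end{document}
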